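\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem*{thm:slice}{Theorem~\ref{thm:slice}}
\newtheorem*{thm:noncoherent}{Theorem~\ref{thm:noncoherent}}
\newtheorem*{thm:persistent}{Theorem~\ref{thm:persistent}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\bdry}{\partial}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Taut foliations, slice genera and persistently foliar knots in twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
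Let $\{K_n\}$ be the knots obtained by twisting a knot $K$ along an unknot that links it $\omega\ge 2$ times. We prove that, for a constant $C$ and all large $n$, every Dehn surgery on $K_n$ of slope $r\le 2g_4(K_n)-C$ admits a taut foliation. No hypothesis of fiberedness or positivity is made, and the bound is optimal up to the constant. For non-coherent twist families we obtain a longer range of slopes. If moreover the twisting disk minimizes the Thurston norm, we show that all but finitely many $K_n$ are persistently foliar, as predicted by a conjecture of Delman and Roberts. This applies to every twist family of non-zero winding number whose wrapping number exceeds its winding number by two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $c$ be an unknot in its complement. We write $K_n$ for the image of $K$ after $(-1/n)$--surgery on $c$, and $K_n(r)$ for the result of $r$--surgery on $K_n$. The \emph{winding number} of the twist family $\{K_n\}$ is $\omega=|lk(K,c)|$. Its \emph{wrapping number} $\eta$ is the least number of points in which $K$ meets a disk spanning $c$. The family is \emph{coherent} if $\eta=\omega$. We always assume $\omega\ge1$ and $\eta\ge2$.

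The L-space conjecture \cite{BGW,Ju} predicts that an irreducible rational homology sphere admits a taut foliation exactly when it is not an L-space. It is known that L-spaces have no taut foliations \cite{OS1,Bo,KR}. A positive surgery on a nontrivial knot $K$ is an L-space if and only if $K$ is a positive L-space knot and the slope is at least $2g(K)-1$ \cite{OS2}. The open problem is to construct foliations on the remaining irreducible surgeries.

Baker and Motegi \cite{BM} proved the following about twist families, where $g$ and $g_4$ denote the Seifert genus and the smooth slice genus.
\begin{enumerate}
\item[(a)] The difference $2g_4(K_n)-n\omega(\omega-1)$ is bounded for $n>0$.
\item[(b)] In a coherent family, $g(K_n)-g_4(K_n)$ is bounded.
\item[(c)] A non-coherent family contains only finitely many L-space knots.
\end{enumerate}
Our aim is to construct foliations which the conjecture predicts on the basis of these results.

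\subsection{Taut foliations and the slice genus}

The growth rate in (a) can be attained by taut foliations in every twist family.

\begin{theorem}\label{thm:slice}
Let $\{K_n\}$ be a twist family with $\omega\ge2$. There is a constant $C$ such that $K_n(r)$ admits a taut foliation for every $n\ge C$ and every rational number
\[ r\le n\omega(\omega-1)-C. \]
\end{theorem}

By (a), after changing $C$ the range may be written as $r\le 2g_4(K_n)-C$. By (b), for a coherent family it may be written as $r\le 2g(K_n)-C$. The first statement below follows at once, and shows that only the constant in Theorem~\ref{thm:slice} can be improved in general.

\begin{corollary}\label{cor:Lspace}
Suppose that $K_n$ is a positive L-space knot for all large $n$. There is a constant $C$ such that, for large $n$ and every rational $r$ outside the interval $(2g(K_n)-C,\ 2g(K_n)-1)$, the manifold $K_n(r)$ admits a taut foliation if and only if it is not an L-space.
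\end{corollary}

\begin{proof}
The family is coherent by (c), so $\omega=\eta\ge2$. Theorem~\ref{thm:slice} treats the slopes to the left of the interval, and those to the right give L-spaces.
\end{proof}

For an arbitrary nontrivial knot, Gabai \cite{Ga3} constructed a taut foliation on the $0$--surgery. Li and Roberts \cite{LR} extended this to an interval of slopes about $0$, without a bound on its length. Longer intervals have been obtained under further hypotheses: by Roberts for fibered knots \cite{Ro}, and by Krishna \cite{Kr1,Kr2} and Nie \cite{Nie} for closures of positive braids. Massoni and Zung \cite{MZ} study the slopes realized by foliations transverse to a fixed flow. The knots in Theorem~\ref{thm:slice} need not be fibered or positive.

\begin{example}
Let $J$ be any knot and let $p\ge2$. The $(p,q)$--cables of $J$ fall into finitely many twist families with $\omega=p$. Hence there is a constant $C$ such that, for large $q$, every surgery of slope $r\le (p-1)q-C$ on the $(p,q)$--cable of $J$ admits a taut foliation.
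\end{example}

\subsection{Non-coherent twist families}

When the family is not coherent, the foliations continue well past the slice genus.

\begin{theorem}\label{thm:noncoherent}
Let $\{K_n\}$ be a twist family with $\eta>\omega\ge1$. There is a constant $C$ such that $K_n(r)$ admits a taut foliation for every $n\ge C$ and every rational number $r\le n\omega^2-C$.
\end{theorem}

Applying the two theorems to a family and to its mirror image gives the following.

\begin{corollary}
Let $\{K_n\}$ be a twist family with $\omega\ge1$ and $\eta\ge2$, and let $I\subset\R$ be a bounded interval. For all but finitely many $n\in\Z$, every surgery on $K_n$ with slope in $I\cap\Q$ admits a taut foliation. \qed
\end{corollary}

Following Delman and Roberts \cite{DR1,DR2}, a knot is \emph{persistently foliar} if every non-meridional slope is the boundary slope of a taut foliation of its exterior that meets the boundary transversely in parallel closed curves. Every nontrivial surgery on such a knot admits a taut foliation. They conjecture that a knot with no nontrivial L-space or reducible surgery is persistently foliar. See \cite{DR1,DR2,Sa} for known classes of such knots. The next theorem gives this strong form of (c) under a condition on the Thurston norm.

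\begin{theorem}\label{thm:persistent}
Let $\{K_n\}$ be a twist family with $\eta>\omega\ge1$. Suppose that a disk spanning $c$, punctured $\eta$ times by $K$, minimizes the Thurston norm in the exterior of $K\cup c$. Then $K_n$ is persistently foliar for all but finitely many $n\in\Z$.
\end{theorem}

\begin{corollary}\label{cor:two}
If $\omega\ge1$ and $\eta=\omega+2$, then $K_n$ is persistently foliar for all but finitely many $n\in\Z$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:surface}, the class of the punctured disk has norm at least $\omega+1=\eta-1$.
\end{proof}

These results do not settle the L-space conjecture for twist families. Corollary~\ref{cor:Lspace} leaves an interval of bounded length, our constants are not explicit, and we treat neither left-orderability nor the case $\omega=0$. We also do not know the answer to the following.

\begin{question}
Does Theorem~\ref{thm:persistent} hold without the hypothesis on the Thurston norm?
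\end{question}

\subsection{Organization and notation of the paper}

In Section~\ref{sec:spiral} we construct one foliation of the exterior of $K\cup c$, in which a surface spanning $c$ is a leaf. All the foliations in the theorems come from it by regluing near that leaf. Section~\ref{sec:reglue} explains how regluing changes the boundary slopes. Theorems~\ref{thm:slice} and~\ref{thm:noncoherent} are proved in Section~\ref{sec:slopes}, and Theorem~\ref{thm:persistent} in Section~\ref{sec:persistent}.

The idea of moving a boundary slope by destroying a compact leaf of a Gabai foliation is due to Li and Roberts \cite{LR}. Here the compact leaf spans the twisting circle rather than the knot, so a long twist leaves room for a long stack of leaves with arbitrary holonomy. We fill this stack with a finite piece of a circle action that is extremal for the Milnor--Wood inequality, of the kind familiar from Seifert fibered spaces \cite{EHN,JN}. This is the source of the coefficient $\omega(\omega-1)$.

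All foliations are co-oriented. We construct them topologically, and their leaves may then be made smooth \cite{Ca}. A foliation is \emph{taut} if every leaf meets a closed transversal. All homeomorphisms of intervals are increasing.

Orient $K$ and $c$ so that $lk(K,c)=\omega$. Let $E$ be the exterior of $K\cup c$, with boundary tori $T_K,T_c$ and standard bases $(\mu_K,\lambda_K)$, $(\mu_c,\lambda_c)$. Since $\omega\neq0$, the manifold $E$ is irreducible and has incompressible boundary. Let $\delta,\phi\in H_2(E,\bdry E)$ be dual to $lk(\,\cdot\,,c)$ and $lk(\,\cdot\,,K)$, and let $x$ be the Thurston norm \cite{Th}. The manifold $K_n(r)$ is the Dehn filling of $E$ in the directions
\begin{equation}\label{eq:slopes}
n\lambda_c-\mu_c\qquad\text{and}\qquad (n\omega^2-r)\mu_K-\lambda_K .
\end{equation}

\section{Foliations that spiral onto a twisting surface}\label{sec:spiral}

This section produces the foliation from which all the others are derived.

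A \emph{twisting surface} is a connected, oriented, properly embedded surface $S\subset E$ with $[S]=\delta$ and $-\chi(S)=x(\delta)$, whose boundary consists of one longitude $\bdry_0$ of $c$ and meridians $\bdry_1,\dots,\bdry_k$ of $K$. We call $\bdry_j$ \emph{positive} or \emph{negative} according to the sign with which $\lambda_K$ crosses $S$ there. These signs add up to $\omega$. We say that $S$ is \emph{coherent} if all the signs are positive, and \emph{mixed} otherwise.

\begin{lemma}\label{lem:surface}
There is a coherent twisting surface $S$, and $x(\delta)=2g(S)+\omega-1$. If $\eta>\omega$, then $g(S)\ge1$.
\end{lemma}

\begin{proof}
This is the argument used in \cite[Section~2]{BM}. Take a norm-minimizing surface in the class $\delta$. Cap off its inessential boundary circles, and join adjacent, oppositely oriented boundary circles by annuli. One boundary circle remains on $T_c$; let $S$ be the component containing it. Every other component has zero intersection number with $\mu_c$ and $\mu_K$, so it is null-homologous. Thus $S$ is a coherent twisting surface. If it is planar, it extends to a disk meeting $K$ in $\omega$ points, and $\eta=\omega$.
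\end{proof}

We use two standard facts about $E$. A norm-minimizing surface with essential boundary and no null-homologous component is incompressible. A connected incompressible orientable surface with essential boundary is boundary-incompressible unless it is a boundary-parallel annulus. In particular, twisting surfaces are incompressible and boundary-incompressible.

Given a twisting surface $S$, choose a product neighborhood $S\times[-3,3]$ whose second coordinate $t$ increases in the direction \emph{opposite} to the co-orientation of $S$. We call this direction \emph{up}.

\begin{proposition}\label{prop:spiral}
For any twisting surface $S$ there is a taut foliation $\F$ of $E$, transverse to $\bdry E$, with the following properties.
\begin{enumerate}
\item Each $S\times\{t\}$ with $|t|\le1$ is a leaf, and $\F$ is transverse to the interval fibers near $S\times[-1,1]$.
\item The only closed leaves of $\F|_{\bdry E}$ lie in $\bdry S\times[-1,1]$.
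\item The holonomy along any component of $\bdry S$, oriented as $\lambda_c$ or $\mu_K$, moves upward all points just outside $[-1,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
We follow Gabai's spinning construction \cite{Ga1}, keeping track of the boundary.

Since $x$ is piecewise linear, there is $m_0$ such that $x(\phi+(m+1)\delta)=x(\phi+m\delta)+x(\delta)$ for $m\ge m_0$. Fiber each boundary torus by circles, among which are the components of $\bdry S$. Call an oriented surface $R$ \emph{admissible} if
\begin{itemize}
\item $R$ is norm-minimizing in the class $\phi+m\delta$ for some integer $m\ge m_0$,
\item no nonempty union of components of $R$ is null-homologous, and
\item on each torus, $\bdry R$ crosses the circle fibers transversely and with constant sign.
\end{itemize}
Admissible surfaces exist, and they are incompressible. They meet each component of $\bdry S$, because their intersection numbers with $\mu_K$ and $\lambda_c$ are $1$ and $\omega$. Choose an admissible $R$, transverse to $S$, that minimizes the number of components of $R\cap S$.

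An innermost disk argument shows that no circle of $R\cap S$ bounds a disk in $R$ or in $S$. No arc of $R\cap S$ is boundary-parallel in $S$, by the sign condition. No arc is boundary-parallel in $R$, since an outermost one would give a boundary-compression of $S$. Therefore the oriented sum $R+S$ has no sphere or disk component, and it is norm-minimizing. After a small isotopy its boundary satisfies the sign condition. So $R+S$ becomes admissible once a maximal null-homologous union of components is discarded.

Let $\Gamma$ be the graph with a vertex for each region of $S-R$ and an edge for each component of $R\cap S$, directed by the co-orientation of $R$. Along each such component, the region at the tail turns up in $R+S$, and the region at the head turns down. There is a gap between the two sheets, joining the space below the former region to the space above the latter.

\begin{claim*}
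The graph $\Gamma$ is strongly connected, and $R+S$ is admissible.
\end{claim*}

If $\Gamma$ is not strongly connected, there is a nonempty proper set $U$ of vertices such that every edge between $U$ and its complement points into $U$. These edges correspond to circles, since each component of $\bdry S$ traces a directed cycle. Push $S$ slightly up over the regions in $U$ and slightly down over the others. The new copy of $S$ passes through the gap along each of these edges, and it meets $R+S$ once along every other edge. This contradicts the choice of $R$.

Next suppose that $R+S$ contains a nonempty null-homologous union of components, and take a maximal one. It is not a union of components of $R$, so it contains a region of $S$. That region is the tail of an edge, so the union meets a copy of $S$ pushed slightly up. Discarding it again contradicts the choice of $R$. This proves the claim.

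\smallskip

By the claim, $E$ cut along $R+S$ is a taut sutured manifold, and each of its components meets both $R_+$ and $R_-$. Cut it further along the product disks and product annuli that span the gaps. The result $Q$ is a copy of $E$ cut along $R\cup S$, and it is taut by \cite[Lemma~3.12]{Ga1}. By \cite[Theorem~4.2]{Ga1}, it has a foliation tangent to $R_\pm$ and transverse to the sutures, with no Reeb annuli in the sutures, in which each leaf meets a closed transversal or a transverse arc from $R_-$ to $R_+$. On a ball component we take the product foliation.

Now let $\mathcal L$ be the oriented sum of $R-(S\times[-1,1])$ with all the surfaces $S\times\{\pm(1+1/i)\}$, $i\ge1$. A path on $\mathcal L$ climbs one sheet each time it crosses an edge of $\Gamma$ forward. By strong connectivity, every component of $\mathcal L$ accumulates on $S\times\{\pm1\}$. The completion of the complement of $\mathcal L\cup(S\times[-1,1])$ is $Q\cup(Z\times I)$, where $Z\times I$ is the union of the spaces between consecutive sheets. It is attached to the sutures of $Q$ along finitely many rectangles and annuli. Again by strong connectivity, every component of $Z$ is non-compact.

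The foliation of $Q$ extends over $Z\times I$. Indeed, start with the product foliation of $Z\times I$, and choose disjoint proper rays in $Z$, one from each attaching circle. Regluing over these rays produces the required holonomy on the attaching annuli. Adding $\mathcal L$ and the surfaces $S\times\{t\}$, $|t|\le1$, we obtain a foliation $\F$ satisfying (1).

Each annulus of $\bdry E-(\bdry S\times[-1,1])$ contains a component of $\bdry\mathcal L$ that spirals onto both of its ends. This gives (2). A loop $\gamma$ in $S$ raises the sheets of $\mathcal L$ by $R\cdot\gamma=lk(\gamma,K)$ steps, which gives (3).

The foliation on $T_c$ has a closed transversal $\sigma_c$ crossing $\bdry_0\times[-1,1]$. Every leaf in $S\times[-1,1]$, in $\mathcal L$ or in $Z\times I$ meets $\sigma_c$. A transverse arc in $Q$ from $R_-$ to $R_+$ has both ends on $\mathcal L$, so it can be closed up through $\sigma_c$. Hence $\F$ is taut.
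\end{proof}

\section{Regluing and boundary slopes}\label{sec:reglue}

Fix a twisting surface $S$ and the foliation $\F$ of Proposition~\ref{prop:spiral}. We now reduce the construction of foliations with given boundary slopes to a problem about homeomorphisms of an interval.

\subsection{Regluing}

Cut $S$ into a disk along disjoint arcs: an arc $a_j$ from $\bdry_0$ to each $\bdry_j$, and a standard system of $2g(S)$ arcs from $\bdry_0$ to itself. Over this disk, the leaves near $S\times[-1,1]$ form a stack of plaques, indexed by $t$ in a neighborhood of $[-1,1]$. Crossing $a_j$ in the same direction as $\lambda_c$ leads from the plaque $t$ to a plaque $g_j(t)$. Thus $g_j$ is the holonomy along $\bdry_j$, oriented as $\mu_K$ if $\bdry_j$ is positive and as $-\mu_K$ if it is negative. With the arcs suitably ordered, the holonomy along $\lambda_c$ is
\[ g_0=g_1g_2\cdots g_k\,\kappa,\qquad \kappa=\prod_{i=1}^{g(S)}[A_i,B_i], \]
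where $A_i,B_i$ are the gluing maps of the remaining arcs. All these maps are the identity on $[-1,1]$.

Fix a sufficiently small closed interval $J$ containing $[-1,1]$ in its interior. Given a homeomorphism $u$ supported in $J$, we may cut $\F$ along the vertical rectangle over one of the arcs and reglue by $u$. This composes the gluing map of that arc with $u$ and leaves the others unchanged. It does not change the manifold $E$. We write $h_j$ for the map that replaces $g_j$, and $h_0$ for the new holonomy along $\lambda_c$.

\begin{lemma}\label{lem:taut}
Every foliation obtained from $\F$ by such regluings is taut.
\end{lemma}

\begin{proof}
We may take $\sigma_c$ to miss the rectangles and to cross all the plaques. It is then a closed transversal for the new foliation. A new leaf that misses $\sigma_c$ misses the plaques, so it is a leaf of $\F$ and meets a closed transversal $\tau$ of $\F$. If $\tau$ misses the plaques, it is still a closed transversal. Otherwise $\tau$ contains an arc through the given leaf which is transverse to the new foliation and has both ends on plaques. This arc can be closed up through $\sigma_c$.
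\end{proof}

\subsection{Periods}

Take $\sigma_c$ to be a simple closed transversal on $T_c$ which crosses $\bdry_0\times J$ once, vertically upward. If $S$ is coherent, choose in the same way a simple closed transversal $\sigma_K$ on $T_K$ crossing each $\bdry_j\times J$ once. For some integers $e_c,e_K$ we have
\[ [\sigma_c]=e_c\lambda_c-\mu_c,\qquad [\sigma_K]=e_K\mu_K-\lambda_K . \]
Following the leaves once around $\lambda_c$ gives a return map $H_c$ of $\sigma_c$. It equals $h_0$ near $J$, and it moves all other points forward by Proposition~\ref{prop:spiral}. When $S$ is coherent, following the leaves around $\mu_K$ gives a return map $H_K$ of $\sigma_K$. It equals $h_j$ near the $j$th copy of $J$ and moves all other points forward.

Let $H$ be one of these maps, regarded as a map of the line covering its circle, and let $\Theta$ be the deck transformation. Suppose that $H>\id$. In a suitable coordinate $H(t)=t+1$, and then $\Theta$ commutes with the unit translation. We call the translation number $\pi(H)$ of $\Theta$ the \emph{period} of $H$. We will use three elementary facts.
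\begin{itemize}
\item We have $|\Theta(t)-t-\pi(H)|<1$. So the number of steps in which an orbit goes once around the circle differs from $\pi(H)$ by at most $2$.
\item The numbers of points of two orbits in an interval differ by at most $1$.
\item The number $1/\pi(H)$ is the rotation number of $H$. It is continuous in $H$, and it tends to $0$ as $H$ approaches a map with a fixed point.
\end{itemize}
Call $H$ \emph{linear of period $s$} if the coordinate can be chosen so that also $\Theta(t)=t+s$. The foliation of the torus is then linear, with direction $s\lambda_c+[\sigma_c]$ or $s\mu_K+[\sigma_K]$. A linear foliation of rational slope extends over the filling solid torus by meridian disks. Comparing with \eqref{eq:slopes}, we obtain:

\begin{lemma}\label{lem:criterion}
Suppose that, after regluing, $H_c$ is linear of period $n-e_c$. Then the foliation extends to a taut foliation of the exterior of $K_n$. If in addition $S$ is coherent and $H_K$ is linear of period $n\omega^2-r-e_K$, with $r\in\Q$, then it extends to a taut foliation of $K_n(r)$. \qed
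\end{lemma}

The next lemma makes a return map linear using a bounded amount of room. If $f$ is a homeomorphism of $\R$ supported in an interval of length less than $1$, let $\bar f$ be the product of all its integer translates.

\begin{lemma}\label{lem:tuning}
Suppose that $H>\id$ and that $H(t)=t+1$ in a coordinate on an arc $I$ of the circle. Extend this coordinate over the line so that the same formula holds everywhere.
\begin{enumerate}
\item Let $f_1,\dots,f_m$ be supported in intervals of length less than $1$, which lie in $I$ in this order, at distance at least $2$ from each other and from $\bdry I$. Replacing $H$ by $f_m\cdots f_1H$ replaces $\Theta$ by $(\bar f_m\cdots\bar f_1)^{-1}\Theta$.
\item Given $d\ge0$ and $0<\varepsilon<1$, there is $m=m(d,\varepsilon)$ with the following property. If $|s-\pi(H)|\le d$, there are homeomorphisms $f_1,\dots,f_m$, each supported in an interval of length $\varepsilon$, such that $(\bar f_m\cdots\bar f_1)^{-1}\Theta$ is the translation by $s$.
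\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi$ conjugate the new map to the unit translation, with $\psi=\id$ at the beginning of $I$. Beyond the support of $f_1$ we have $\psi=\bar f_1^{-1}$, and beyond all the supports $\psi=\bar f_1^{-1}\cdots\bar f_m^{-1}$. This remains true up to the supports in the next lift of $I$. The formula follows by evaluating $\psi\Theta\psi^{-1}$ on a unit interval at the beginning of $I$.

(2) We must factor $G(t)=\Theta(t-s)$, which moves each point by at most $d+1$. Choose an integer $q>2/\varepsilon$ and an integer $N>10q(d+1)$. Put $G_i=(1-i/N)\id+(i/N)G$. Then $G$ is the product of the $N$ maps $G_iG_{i-1}^{-1}$. Each of them commutes with the unit translation and moves points by less than $1/(10q)$. Such a map can be made to fix the points of $\frac1q\Z$ by composing it with $q$ maps $\bar f$, each supported within $1/(2q)$ of one of these points modulo $1$. The result is a product of $q$ further maps $\bar f$, supported between consecutive points. So $m=2qN$ suffices.
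\end{proof}

Translating $f_i$ by an integer does not change $\bar f_i$. Thus $H$ can be made linear of any period within $d$ of $\pi(H)$, provided that $I$ is longer than a constant depending only on $d$ and $\varepsilon$.

\subsection{Windows}\label{sec:window}

Number the meridians so that $\bdry_1$ is positive. Let $P$ be a set of indices of positive meridians with $1\in P$. Choose numbers $\ell_j>0$ for $j\in P$, and let $L$ be their sum.

Identify a closed interval $W\subset(-1,1)$ with $[0,3L]$. For $j\in P$ put $h_j=u_jg_j$, where $u_j$ is supported in $J$, moves every interior point of $J$ upward, and equals $t\mapsto t+\ell_j$ on $[0,3L-\ell_j]$. Then $h_j\ge g_j$ and $h_j>\id$ for $j\in P$. By monotonicity $h_0\ge g_0$, and $h_0\ge h_1>\id$ on the original interval $[-1,1]$. Hence $H_c>\id$. If $S$ is coherent and $P=\{1,\dots,\omega\}$, then also $H_K>\id$.

Now let $\Lambda\ge3L$. Stretch the middle third of $W$ so as to identify $W$ with $[0,\Lambda]$, and reglue so that
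\[ h_j(t)=t+\ell_j\qquad(j\in P,\quad 0\le t\le\Lambda-\ell_j) \]
in the new coordinate. Then $h_0(t)=t+L$ on $[0,\Lambda-L]$. We call $W$ a \emph{window of length $\Lambda$}.

Outside the copies of $W$, the maps $H_c$ and $H_K$ do not depend on $\Lambda$. Nor are they affected there by regluings supported in $W$ at distance at least $2L$ from its ends. Consequently, whenever one of them is greater than the identity, the number of steps its orbits take outside the windows, in one circuit, has a bound independent of all these choices.

\section{Foliations for large intervals of slopes}\label{sec:slopes}

In this section $S$ is a coherent twisting surface, so $k=\omega$, and we take $P=\{1,\dots,\omega\}$.

The following count explains the first proof. If all $h_j$ are equal translations and $h_0$ crosses the window in $n$ steps, then each $h_j$ takes $n\omega$ steps. The period of $H_K$ is about $n\omega^2$, and $r$ is about $0$. However, the $h_j$ can be chosen so that each of them crosses the window as quickly as their product does. The period of $H_K$ is then about $n\omega$, and $r$ is about $n\omega^2-n\omega$.

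\begin{thm:slice}
Let $\{K_n\}$ be a twist family with $\omega\ge2$. There is a constant $C$ such that $K_n(r)$ admits a taut foliation for every $n\ge C$ and every rational number $r\le n\omega(\omega-1)-C$.
\end{thm:slice}

\begin{proof}
Take $\ell_1=1$ and $\ell_2=\dots=\ell_\omega=1/2$, and open a window of length $nL$. Near its upper end reserve three intervals $W_1,W_2,W_3$, at distance $2L$ from each other and from the end. Their lengths will be independent of $n$ and $r$. We assume that $n$ is large enough to accommodate them.

\smallskip
\noindent\textbf{Step 1.} \emph{Make every $h_j$ fast.}
Put $b_j=\ell_{j+1}+\dots+\ell_\omega$, so that $0=b_\omega<\dots<b_0=L$, and choose $p_j\in(b_j,b_{j-1})$. The map $h_j$ sends
\[ [\,b_j+iL,\ b_j+(i+1)L\,]\quad\text{onto}\quad[\,b_{j-1}+iL,\ b_{j-1}+(i+1)L\,]. \]
The point $p_j+(i+1)L$ is interior to the second interval. Redefine $h_j$ on the first interval, keeping its values at the ends, so that
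\[ h_j(p_j+iL)=p_j+(i+1)L \]
and $h_j$ is affine on either side of $p_j+iL$. This only increases $h_j$. Do so for every $j$, and for every integer $i$ such that $[iL,(i+2)L]$ lies below the reserved intervals, at distance at least $2L$ from them and from the lower end of the window.

We still have $h_j(b_j+iL)=b_{j-1}+iL$. Hence the points $0,L,2L,\dots,nL$ are consecutive points of an orbit of $H_c$. It follows that
\[ |\pi(H_c)-(n-e_c)|\le d, \]
where $d$ depends neither on $n$ nor on the lengths of the reserved intervals.

\smallskip
\noindent\textbf{Step 2.} \emph{Make $H_c$ linear.}
On $W_1$ we have $h_0(t)=t+L$. Replacing $h_1$ by $fh_1$ replaces $h_0$ by $fh_0$. Apply Lemma~\ref{lem:tuning} in the coordinate $t/L$, with $\varepsilon=1/(4L)$; this determines the length of $W_1$. After these regluings $H_c$ is linear of period $n-e_c$, and $h_1(t)\ge t+3/4$ where it has been changed. The map $h_0$ will not be changed again.

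In the part of the window treated in Step 1, the map $h_j$ has an orbit with steps of length $L$. The rest of the window has bounded length, and there the steps of $h_j$ have length at least $1/2$. Since $\sigma_K$ passes through $\omega$ copies of the window,
\[ \pi(H_K)\le n\omega+C_1 \]
for a constant $C_1$. Suppose from now on that $r\le n\omega(\omega-1)-C_1-e_K$. Then $s=n\omega^2-r-e_K$ satisfies $s\ge\pi(H_K)$.

\smallskip
\noindent\textbf{Step 3.} \emph{Give $H_K$ the period $s$.}
Let $W_2=[w-1,w+1]$. For $0\le\tau\le1/2$, let $u_\tau$ be the homeomorphism supported in $W_2$ that sends $w$ to $w-\tau$ and is affine on either side of $w$. Replace $(h_1,h_2)$ by $(h_1u_\tau^{-1},\,u_\tau h_2)$. The product $h_1h_2$ is unchanged. Both maps are greater than the identity for $\tau<1/2$, and the second has a fixed point for $\tau=1/2$. So $\pi(H_K)$ varies continuously and tends to infinity as $\tau\to1/2$. Choose $\tau$ with $\pi(H_K)=s$.

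\smallskip
\noindent\textbf{Step 4.} \emph{Make $H_K$ linear.}
We must do this without changing $h_0$, and we use a commutator trick going back to Anderson \cite{An}. On $W_3$ we have $h_1(t)=t+1$ and $h_2(t)=t+1/2$. Let $v$ be supported in an interval of length $1/4$ well inside $W_3$, and let $v'=h_2vh_2^{-1}$ be its translate by $1/2$. Consider the move
\[ (h_1,h_2)\longmapsto(h_1v'v^{-1},\ vh_2v^{-1}). \]
It preserves $h_1h_2$. The change to $h_2$ conjugates $H_K$ by a homeomorphism supported in the second copy of the window, so it has no effect on linearity or on the period. The change to $h_1$ is a modification of $H_K$ in the first copy of the window as in Lemma~\ref{lem:tuning}(1), with $\bar f=\overline{v'}\,\bar v^{-1}$.

Perform three such moves in succession, using integer translates of homeomorphisms $v_1$, $v_2$ and $v_3=(v_2v_1)^{-1}$ supported in one interval of length $1/4$. The maps $\overline{v_i'}$ commute with the maps $\bar v_j$, since their supports are disjoint. The combined effect is therefore
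\[ \bar f_3\bar f_2\bar f_1=\bigl(\overline{v_3'}\ \overline{v_2'}\ \overline{v_1'}\bigr)\bigl(\bar v_3^{-1}\bar v_2^{-1}\bar v_1^{-1}\bigr)=\overline{v_2v_1v_2^{-1}v_1^{-1}} . \]
Every homeomorphism $f$ of a closed interval is conjugate to $f^2$, and hence is a commutator. So three moves realize any single factor in Lemma~\ref{lem:tuning}(2) with $\varepsilon=1/4$. Taking $d=0$ there, a fixed number of moves makes $H_K$ linear of period $s$. This number determines the length of $W_3$.

Lemma~\ref{lem:criterion} now gives a taut foliation of $K_n(r)$.
\end{proof}

When $S$ has positive genus, the two boundary tori can be treated independently.

\begin{thm:noncoherent}
Let $\{K_n\}$ be a twist family with $\eta>\omega\ge1$. There is a constant $C$ such that $K_n(r)$ admits a taut foliation for every $n\ge C$ and every rational number $r\le n\omega^2-C$.
\end{thm:noncoherent}

\begin{proof}
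By Lemma~\ref{lem:surface}, $g(S)\ge1$. Take all $\ell_j=1$, so that $L=\omega$. Put $s=n\omega^2-r-e_K$ and open a window of length $s/\omega$. Then $\pi(H_K)-s$ is bounded. If $s$ is large, Lemma~\ref{lem:tuning} lets us change $h_1$ so that $H_K$ is linear of period $s$. Let $h_0$ be the resulting holonomy along $\lambda_c$.

Alternatively, we could give the same interval $W$ the length $nL$. If $n$ is large, Lemma~\ref{lem:tuning} would then make $H_c$ linear of period $n-e_c$. Let $h_0^*$ be the holonomy along $\lambda_c$ obtained in this second way.

The maps $h_0$ and $h_0^*$ agree outside $W$. So $h_0^{-1}h_0^*$ is supported in $W$, and it is a commutator $[A,B]$ of homeomorphisms supported in $W$. In the first foliation, replace $A_1,B_1$ by $A_1A,B_1B$. All $A_i,B_i$ were the identity on $W$, so this replaces $\kappa$ by $\kappa[A,B]$ and $h_0$ by $h_0^*$. It does not affect $H_K$. Now apply Lemma~\ref{lem:criterion}.
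\end{proof}

\section{Persistently foliar knots in twist families}\label{sec:persistent}

For a mixed twisting surface we destroy the closed leaves on $T_c$, but keep closed leaves of both signs on $T_K$. These play the role of the meridional cusps of Delman and Roberts \cite{DR1,DR2}. The following lemma is the form of their filling construction that we need; it uses operations of Gabai \cite{Ga4}.

\begin{lemma}\label{lem:fill}
Let $M$ be the exterior of a knot in $S^3$, with a taut foliation transverse to $\bdry M$. Suppose that the foliation of $\bdry M$ has two closed meridional leaves with opposite co-orientations. Then the knot is persistently foliar.
\end{lemma}

\begin{proof}
A foliation of the torus with a closed leaf is a union of finitely many Reeb annuli and of the annuli between them, which are foliated as suspensions and may degenerate to circles. The co-orientation of the closed leaves reverses exactly across the Reeb annuli. So there is a positive even number of Reeb annuli $Y_1,\dots,Y_{2q}$, in cyclic order. Let $\gamma_i$ be the boundary circle of $Y_i$ that faces $Y_{i-1}$.

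The leaf of $M$ containing $\gamma_i$ is non-compact. Otherwise its boundary would consist of meridians, so it would be null-homologous in $H_2(M,\bdry M)$, and it could not meet a closed transversal. Thicken each of these leaves to a product family of leaves. The foliation remains taut, and the $Y_i$ remain Reeb annuli. Each $\gamma_i$ becomes an annulus $X_i$ of closed leaves. The torus now consists, in cyclic order, of annuli
\[ X_1,\ Y_1,\ \Sigma_1,\ X_2,\ Y_2,\ \Sigma_2,\ \dots, \]
where each $\Sigma_i$ is a possibly degenerate suspension.

Choose disjoint proper rays, one from each $\gamma_i$, in the leaves that were thickened. Regluing the thickened leaves over these rays gives each $X_i$ any holonomy we wish. It affects neither the rest of the boundary nor tautness.

Attach a solid torus $V$ along a non-meridional slope. Divide $X_i$ into two annuli $X_i''$ and $X_i'$, with $X_i'$ adjacent to $Y_i$. We foliate $V$ in three stages.
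\begin{itemize}
\item Along each $Y_i$ place a half Reeb component. This is a solid torus bounded by $Y_i$ and by an annular leaf parallel to $Y_i$; its other leaves are half-planes.
\item Give $X_i'$ the mirror image of the foliation of $\Sigma_i$. Join $X_i'$ to $\Sigma_i$ by the product of this foliation with an interval, running parallel to that annular leaf.
\item What remains of $V$ is a sutured solid torus with the $2q$ sutures $X_i''$. They are meridians of the knot, so they do not bound disks in $V$. Fill it with a stack of monkey saddles transverse to the core, and give each $X_i''$ the holonomy that this stack induces.
\end{itemize}
Every leaf in $V$ meets $\bdry V$. Hence every leaf of the closed manifold meets a closed transversal lying in $M$. Removing a neighborhood of the transverse core leaves a taut foliation of the knot exterior that meets the boundary in parallel curves of the given slope.
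\end{proof}

We prove Theorem~\ref{thm:persistent} in a slightly more general form. The punctured disk in its statement is a mixed twisting surface.

\begin{thm:persistent}
Let $\{K_n\}$ be a twist family with $\omega\ge1$ that has a mixed twisting surface. Then $K_n$ is persistently foliar for all but finitely many $n\in\Z$.
\end{thm:persistent}

\begin{proof}
The hypothesis also holds for the mirror image of $K\cup c$, so it suffices to treat large positive $n$.

Let $S$ be a mixed twisting surface. It has at least one negative meridian, and hence at least $\omega+1\ge2$ positive ones. In Section~\ref{sec:window} take $P=\{1\}$ and $\ell_1=1$, and open a window of length $n$. Then $H_c>\id$, and $\pi(H_c)-(n-e_c)$ is bounded independently of $n$. For large $n$, Lemma~\ref{lem:tuning} lets us change $h_1$ within the window so that $H_c$ is linear of period $n-e_c$. By Lemma~\ref{lem:criterion}, we obtain a taut foliation of the exterior of $K_n$.

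We have reglued only over the arc $a_1$. So $\bdry_2,\dots,\bdry_k$ are still closed leaves on $T_K$, and they are meridians of $K_n$. At least one of them is positive and at least one is negative. Lemma~\ref{lem:fill} shows that $K_n$ is persistently foliar.
\end{proof}

\end{document}
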